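\documentclass[aps,pre,onecolumn]{revtex4-1}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Asymmetric Stochastic Resetting: An Exact Equilibrium Description of Catastrophic Events}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Asymmetric stochastic resetting describes a catastrophe as a relocation that can lower the size of a population but never raise it. Its stationary state and mean extinction time have been computed for particular diffusions with one resetting level. Here we treat a general one-dimensional diffusion, at all times, with the level of each catastrophe drawn from an arbitrary distribution. We prove that the whole sequence of catastrophes can be replaced by a single random one at time zero together with a static force, which is determined by one linear second-order equation. The extinction time then has exactly the distribution found in an equilibrium diffusion, and the propagators of the two processes are related by an explicit weight. The steady state and all moments of the extinction time reduce to quadratures. Below the lowest resetting level, the trajectories cannot be distinguished from equilibrium ones. We also prove a converse on bounded intervals: no other mechanism of downward jumps admits such a description for every diffusion, because each of them produces complex relaxation rates in some model. Explicit results are given for pure diffusion and for an ecological model.
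\end{abstract}

\maketitle

\section{Introduction}

A fire or an epidemic can remove most of a population in a time that is negligible on the demographic scale, and such events may dominate the risk of extinction \cite{Lande}. Market crashes play a similar role for prices. In both settings the slow fluctuations go either way, while the sudden changes have a definite sign. Birth and death processes with catastrophes of this kind have been studied for decades \cite{Brockwell}.

Stochastic resetting \cite{EM,review} offers a way to add sudden changes to a diffusion. Plata, Gupta, and Azaele \cite{PGA} adapted it to catastrophes by letting the system reset to a level $x_r$ only from above. They described a matching procedure for the non-equilibrium stationary state and the mean first passage time (MFPT) to the origin, and carried it out for pure diffusion and for an ecological model. In both cases the MFPT decreases with the resetting rate, so that no optimal rate exists. Their rule is an instance of state-dependent resetting \cite{EM2,Roldan,Pinsky,GV}. It also appears in risk theory under the name of Parisian reflection, where passage problems have been solved for L\'evy processes with one-sided jumps \cite{Avram,Perez}. Steady states of L\'evy processes under more general resetting rules are studied in Ref.~\cite{Palmowski}.

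In this work we allow a general drift, a general diffusion coefficient, and a random resetting level, and we ask three questions. \textit{i)} What are the propagator and the full distribution of the extinction time? \textit{ii)} Can the catastrophes be told apart from an ordinary force? \textit{iii)} Does asymmetric resetting differ in an essential way from other catastrophe mechanisms? The first two are answered by an exact equivalence with an equilibrium diffusion, Eq.~\eqref{main} below. The answer to the third is that this equivalence characterizes asymmetric resetting.

Our construction combines two classical tools, Siegmund duality \cite{Siegmund,CoxRosler} and the Doob transformation. The duality has been applied to symmetric resetting by Gu\'eneau and Touzo \cite{Gueneau}. Baake \textit{et al.} \cite{Baake} used it to relate the stationary tail of a birth and death chain with uniform catastrophes to a chain with killing. The closest result that we know is due to Choi and Patie \cite{Choi}, who used the same duality to give sufficient conditions for a skip-free Markov chain to be similar to a birth and death chain, and hence to have real eigenvalues. For diffusions without jumps, related combinations of derivatives and Doob transformations appear in Refs.~\cite{Bonnefont,Kuznetsov}. To our knowledge, two things are new here. The first is that a diffusion with catastrophes is linked to an equilibrium one by an explicit probability kernel which preserves extinction; such a link is an intertwining in the sense of Ref.~\cite{Rogers}. The second is the converse.

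Section~\ref{model} defines the model and Sec.~\ref{equiv} states the equivalence. Sections~\ref{ness} and \ref{fpt} apply it to the stationary state and to the first passage time, first in general and then in two examples. The converse is stated in Sec.~\ref{other}, and Sec.~\ref{concl} contains the conclusions. The proofs are given in the Appendices.

\section{Model}
\label{model}

Between catastrophes, the population size $X_t\ge0$ follows the It\^o equation
\begin{equation}
\frac{dX}{dt}=A(X)+\sqrt{2B(X)}\,\eta(t),
\label{lang}
\end{equation}
where $\eta$ is a unit Gaussian white noise. The functions $A$ and $B$ are continuous on $(0,\infty)$, where $B>0$. We introduce the scale and speed densities
\begin{equation}
s(x)=\exp\left[-\int^x dy\,\frac{A(y)}{B(y)}\right],\qquad m(x)=\frac{1}{B(x)s(x)},
\end{equation}
so that the backward operator of Eq.~\eqref{lang} is $\cL_0f=Af'+Bf''=(f'/s)'/m$. We assume that infinity is not reached in a finite time, which by Feller's test \cite{IM,BS} means
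\begin{equation}
\int_1^\infty dy\,s(y)\int_1^y dz\,m(z)=\infty .
\label{nonexp}
\end{equation}
The origin is accessible when $\int_0^1dy\,m(y)\int_0^ydz\,s(z)<\infty$. It is then taken to be absorbing or, provided that $\int_0^1m<\infty$, reflecting. An inaccessible origin needs no boundary condition.

Catastrophes occur as a Poisson process. Each one carries a level $y>0$, which we call its floor, and acts as
\begin{equation}
x\longrightarrow\min(x,y).
\end{equation}
Floors in $dy$ occur at a rate $\nu(dy)$, where $\nu$ is a nonzero measure on $(0,\infty)$. A population of size $x$ is therefore reduced at the rate $V(x)=\nu((0,x))$, which we take to be finite for each $x$. The propagator obeys
\begin{equation}
\partial_tp=-\partial_x(Ap)+\partial_x^2(Bp)-V(x)\,p+V'(x)\int_x^\infty dy\,p(y,t|x_0),
\end{equation}
and the model of Ref.~\cite{PGA} is the case $V(x)=r\Theta(x-x_r)$. The backward operator is
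\begin{equation}
\cL f(x)=\cL_0f(x)+\int_{(0,x)}\nu(dy)\,[f(y)-f(x)]=\cL_0f(x)-\int_0^xdz\,V(z)f'(z).
\label{gen}
\end{equation}

Two copies of the diffusion can be made to move independently until they meet, and together afterwards. Since a catastrophe also respects the order of two states, the dynamics is order preserving. By the same coupling, $X_t$ stays below a trajectory without catastrophes, so it is defined for all times.

Our last assumption is
\begin{equation}
H(x):=\int_0^xdy\,m(y)\int_0^ydz\,s(z)V(z)<\infty .
\label{Hcond}
\end{equation}
It holds automatically if the origin is accessible, and also if the floors are bounded away from zero. In particular, it places no restriction on extinction problems or on the model of Ref.~\cite{PGA}.

We will illustrate the results in two cases. Case (I) is pure diffusion, $A=0$ and $B=D$, with a single floor $x_r$ and rate $r$. Case (II) is the ecological model $A=b-x$, $B=x$ \cite{Azaele,PGA}, with $0<b<1$ and uniform floors, $V(x)=\rho x$. In the latter, catastrophes strike at a rate proportional to the population and spare a uniformly distributed fraction of it.

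\section{Equivalent equilibrium process}
\label{equiv}

The model is tractable because the derivative of Eq.~\eqref{gen} is local. With $u=f'/s$,
\begin{equation}
\frac{(\cL f)'}{s}=\frac1s\left(\frac{u'}{m}\right)'-Vu .
\label{local}
\end{equation}
The right-hand side describes the Siegmund dual, a diffusion killed at the rate $V$. The killing can be removed by dividing $u$ by a positive solution of $(h'/m)'=sVh$, and undoing the derivative then gives a diffusion without jumps. The solution that we need is defined by
\begin{equation}
h(x)=1+\int_0^xdy\,m(y)W(y),\qquad W(x)=\int_0^xdz\,s(z)V(z)h(z).
\label{hdef}
\end{equation}
It exists, is unique, and is nondecreasing.

This function defines two objects. The first is a diffusion $Y_t$ \emph{without catastrophes},
\begin{equation}
\frac{dY}{dt}=\tilde A(Y)+\sqrt{2B(Y)}\,\eta(t),\qquad \tilde A=A-2B\,\frac{h'}{h},
\label{Ydef}
\end{equation}
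with the same boundary condition at the origin as $X_t$. Quantities that refer to $Y_t$ carry a tilde. Its scale and speed densities are $\tilde s=sh^2$ and $\tilde m=m/h^2$, and it satisfies detailed balance with respect to $\tilde m$. The second object is an independent random level $Z\in(0,\infty]$ with $\Prob[Z>y]=1/h(y)$. The average over a single catastrophe with floor $Z$ is
\begin{equation}
\Lambda f(x):=\langle f(\min(x,Z))\rangle=\frac{f(x)}{h(x)}+\int_0^xdz\,\frac{h'(z)}{h(z)^2}f(z),
\qquad (\Lambda f)'=\frac{f'}{h}.
\label{Lambda}
\end{equation}

We can now state the main result. \emph{Under the assumptions of Sec.~\ref{model}, for all $x>0$, $y\ge0$, and $t\ge0$,}
\begin{equation}
\Prob[X_t>y\,|\,X_0=x]=h(y)\,\Prob[Y_t>y\,|\,Y_0=\min(x,Z)].
\label{main}
\end{equation}
The proof is given in Appendix~\ref{appA}. Differentiating with respect to $y$ expresses the propagator with catastrophes through the equilibrium one. Equivalently, applying one catastrophe with floor $Z$ at the end of the non-equilibrium evolution gives the same distribution as applying it at the start of the equilibrium evolution.

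More can be said if no floor lies below some level $x_*>0$, as in Ref.~\cite{PGA}, where $x_*=x_r$. Then $h=1$ and $\tilde A=A$ on $(0,x_*]$. \emph{If $X_0=x$ and $Y_0=\min(x,Z)$, the processes $\min(X_t,x_*)$ and $\min(Y_t,x_*)$ have the same joint distributions at any collection of times.} For $x\le x_*$, the initial condition is simply $Y_0=x$. An observer who records the population whenever it is below $x_*$, including the duration of every absence, therefore cannot distinguish the catastrophes from the force in Eq.~\eqref{Ydef}.

Evans, Majumdar, and Mallick \cite{EMM} compared symmetric resetting with the equilibrium dynamics that has the same stationary state, and found different search times. The process $Y_t$ makes the opposite compromise. It has a different stationary state, but it reproduces the extinction times exactly.

\section{Non-equilibrium stationary state}
\label{ness}

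Suppose that $\int_0^1m<\infty$ and that the origin is not absorbing. We show in Appendix~\ref{appB} that $M:=\int_0^\infty m/h^2$ is always finite, even when the dynamics without catastrophes has no stationary state. Letting $t\to\infty$ in Eq.~\eqref{main}, we find that $X_t$ converges from any initial condition to the distribution with tail and density
\begin{subequations}
\label{ss}
\begin{align}
G(y):=\int_y^\infty dx\,p_{ss}(x)&=\frac{h(y)}{M}\int_y^\infty dz\,\frac{m(z)}{h(z)^2},\label{Gss}\\
p_{ss}(x)&=\frac{m(x)}{M}\left[\frac1{h(x)}-W(x)\int_x^\infty dz\,\frac{m(z)}{h(z)^2}\right].
\end{align}
\end{subequations}
If $X$ is drawn from $p_{ss}$, then $\min(X,Z)$ has the equilibrium density $\tilde m/M$. Hence, when there is a lowest floor $x_*$, the stationary record $\min(X_t,x_*)$ is invariant under time reversal, although every catastrophe is irreversible.

In case (I), put $\alpha=\sqrt{r/D}$. Below $x_r$ we have $h=1$, and above it
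\begin{equation}
h(x)=\cosh[\alpha(x-x_r)],\qquad \tilde A(x)=-2D\alpha\tanh[\alpha(x-x_r)].
\label{hI}
\end{equation}
Equation~\eqref{ss} gives a density that is flat below $x_r$ and decays as $e^{-\alpha(x-x_r)}$ above it, as found in Ref.~\cite{PGA}. The equivalence also gives the approach to this state. The relaxation rate, defined as the spectral gap of $Y_t$, is (see Appendix~\ref{appC})
\begin{equation}
\lambda_{\rm rel}=
\begin{cases}
r & \text{for } r\le r_c:=\pi^2D/(4x_r^2),\\
D\kappa^2 & \text{for } r>r_c,
\end{cases}
\label{relI}
\end{equation}
where $\kappa$ is the root of $\kappa=\alpha\sin(\kappa x_r)$ with $\pi/2<\kappa x_r<\pi$. At $r_c$ an isolated mode leaves the continuous spectrum. Beyond this point the rate is smaller than $r$, and it saturates at $\pi^2D/x_r^2$.

In case (II), put $\Delta=\sqrt{1+4\rho}$ and $a=(1-b)(1+\Delta)/(2\Delta)$. In terms of confluent hypergeometric functions,
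\begin{equation}
h(x)=e^{-(1+\Delta)x/2}\,{}_1F_1(a,1-b,\Delta x),\qquad
G(y)=\frac{\Gamma(a+b)}{\Gamma(b)}\,e^{-(1+\Delta)y/2}\,U(a,1-b,\Delta y).
\label{hII}
\end{equation}

\section{First passage time}
\label{fpt}

Let the origin be absorbing, and let $S(x,t)$ be the probability of surviving up to time $t$ from the size $x$. Since $h(0)=1$, setting $y=0$ in Eq.~\eqref{main} gives
\begin{equation}
S(x,t)=\langle\tilde S(\min(x,Z),t)\rangle .
\label{surv}
\end{equation}
\emph{The extinction time has exactly the distribution of the extinction time of $Y_t$ started from $\min(x,Z)$.} Results on passage times of ordinary diffusions thus carry over to catastrophes. For example, these times are unimodal \cite{Rosler}, so the same is true of the extinction time from any $x\le x_*$.

The MFPT and the higher moments $\tau_n$ follow by quadratures (see Appendix~\ref{appB}):
\begin{subequations}
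\label{moments}
\begin{align}
\tau(x)&=\int_0^xdy\,s(y)h(y)\int_y^\infty dz\,\frac{m(z)}{h(z)^2},\label{mfpt}\\
\tau_n&=\Lambda\tilde\tau_n,\qquad
\tilde\tau_n(x)=n\int_0^xdy\,\tilde s(y)\int_y^\infty dz\,\tilde m(z)\,\tilde\tau_{n-1}(z),\qquad\tilde\tau_0=1 .
\end{align}
\end{subequations}
When the origin can also be made reflecting, comparison with Eq.~\eqref{Gss} shows that $\tau'(x)=Ms(x)G(x)$. The two quantities that were computed separately in Ref.~\cite{PGA} therefore determine each other.

The absence of an optimal rate is also general. If $\nu$ is replaced by $r\nu$, then for every model
\begin{equation}
(-\partial_r)^nS(x,t)\ge0,\qquad(-\partial_r)^n\tau(x)\ge0,\qquad n=0,1,2,\dots,\quad r>0 .
\label{cm}
\end{equation}
Reference~\cite{PGA} suggested making the floor a quenched random variable, and this can be compared with drawing a new floor at each catastrophe. Suppose that catastrophes occur at a rate $r$ and have floors $x_1,\dots,x_n$ with probabilities $\pi_1,\dots,\pi_n$. Let $S_i$ be the survival probability when they all have the floor $x_i$. Then
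\begin{equation}
S(x,t)\le\prod_iS_i(x,t)^{\pi_i}\le\sum_i\pi_iS_i(x,t),
\label{quench}
\end{equation}
so redrawing the floor is always at least as dangerous as freezing it. Both statements are proved in Appendix~\ref{appB}.

In case (I), Eq.~\eqref{mfpt} gives $\tau(x_r)=x_r^2/(2D)+x_r/\sqrt{rD}$, in agreement with Ref.~\cite{PGA}. The extinction rate, which is the lowest eigenvalue of the absorbed process $Y_t$, equals
\begin{equation}
\lambda_{\rm ext}=D\kappa^2,\qquad\kappa=\alpha\cos(\kappa x_r),\qquad0<\kappa x_r<\pi/2 .
\label{extI}
\end{equation}

In case (II), the whole distribution has a closed form,
\begin{equation}
S(x,t)=N(t)\left[1-\frac{\Gamma(1-b,x/c(t))}{\Gamma(1-b)}\right],
\label{SII}
\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function and
\begin{equation}
c(t)=\frac{2}{\Delta\coth(\Delta t/2)-1},\qquad
N(t)=\left[\frac{\Delta\,e^{-t/2}}{\Delta\cosh(\Delta t/2)-\sinh(\Delta t/2)}\right]^{1-b}.
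\label{cN}
\end{equation}
Expanding in powers of $e^{-\Delta t}$ yields the decay rates $(1-b)(1+\Delta)/2+n\Delta$, with $n=0,1,\dots$. The extinction rate thus grows as $\sqrt\rho$ when catastrophes are frequent.

\section{Other catastrophe mechanisms}
\label{other}

Diffusions with jumps can have complex eigenvalues, and conditions for a real spectrum have been sought for jumps triggered at a boundary \cite{BenAri,Krejcirik}. We now determine which catastrophes are compatible with an equilibrium description.

Consider a bounded interval $[0,L]$, with a reflecting wall at $L$ and either an absorbing or a reflecting origin. The coefficients $A$ and $B$ are smooth, with $B>0$ on $[0,L]$. Let jumps from $x$ into $dy$ occur at a rate $k(x,dy)$. We only require that $k$ be measurable, that $k(x,\cdot)$ be concentrated on $(0,x)$, and that the total rate be bounded. The backward operator is
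\begin{equation}
\cL f=\cL_0f+\mathcal Jf,\qquad\mathcal Jf(x)=\int k(x,dy)\,[f(y)-f(x)].
\end{equation}
An eigenfunction is a function $f\not\equiv0$ with Lipschitz derivative that satisfies the boundary conditions and solves $\cL f=-\lambda f$ almost everywhere.

\emph{For either boundary condition at the origin, the following three properties of $k$ are equivalent:}
\begin{enumerate}
\item[(a)] \emph{There is a measure $\nu$ such that, for almost every $x$, $k(x,\cdot)$ is the restriction of $\nu$ to $(0,x)$.}
\item[(b)] \emph{For every $A$ and $B$, the operator $\cL$ is similar to the backward operator of a diffusion without jumps.}
\item[(c)] \emph{For every $A$ and $B$, all the eigenvalues of $\cL$ are real.}
\end{enumerate}
Property (a) says that the mechanism is asymmetric resetting with random floors. The proof is in Appendix~\ref{appD}. Its main step takes any other mechanism and constructs a population that grows through three equally fast stages. These stages give a triply degenerate eigenvalue, which the jumps split into one real eigenvalue and a complex pair.

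Thus, partial resetting to a fixed fraction of the current size \cite{Tal} produces oscillating modes in some diffusion. So does resetting from above to $x_r$ with any rate $r(x)$ that is not constant almost everywhere above $x_r$.

With two reflecting walls, the same proof covers jumps in both directions. The eigenvalues are real for every diffusion if and only if
\begin{equation}
k(x,dy)=\Theta(x-y)\,\nu_\downarrow(dy)+\Theta(y-x)\,\nu_\uparrow(dy)
\label{twosided}
\end{equation}
for some measures $\nu_\downarrow$ and $\nu_\uparrow$ and almost every $x$, where jumps from $x$ to itself are ignored. For resetting to a single point, this means that $r(x)$ is constant on each side of that point. The protocols of Refs.~\cite{EM} and \cite{PGA} are of this type.

\section{Conclusions}
\label{concl}

We have shown that asymmetric resetting of a one-dimensional diffusion, with any distribution of floors, is equivalent to an equilibrium diffusion preceded by one random catastrophe. A single function $h$ determines the effective force, the initial catastrophe, the stationary state, and all moments of the extinction time. The results of Ref.~\cite{PGA} for the stationary state and the MFPT correspond to the long-time limit and to a time integral of Eq.~\eqref{main}, for a single floor. The converse shows that the equivalence cannot be extended to any other mechanism of downward jumps in a form valid for all diffusions.

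For applications, the equivalence limits what can be inferred from data. Records of a population at low abundance, including its extinction times, cannot separate catastrophes from stronger regulation at high abundance. Observations above the lowest floor are needed for that purpose.

Our results rely on one spatial dimension and on Poissonian catastrophes. The converse uses the freedom to choose both $A$ and $B$, so it does not exclude that a different mechanism has a real spectrum in a particular model. It also does not assert that the oscillating modes are the slowest ones.

\appendix

\section{Derivation of the equivalence}
\label{appA}

\subsection{The function $h$ and the process $Y_t$}

We solve Eq.~\eqref{hdef} by iteration, writing $h=\sum_nh_n$ with $h_0=1$ and $h_{n+1}(x)=\int_0^xdy\,m(y)\int_0^ydz\,sVh_n$. Each $h_n$ is nonnegative and nondecreasing, so $h_{n+1}(x)\le\int_0^xh_nH'$, and by induction $h_n\le H^n/n!$. The series therefore converges, and the same estimate gives uniqueness among solutions that are bounded on bounded intervals. The function $h$ is nondecreasing, with $h(0)=1$, and $h'=mW$ is continuous on $(0,\infty)$.

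Because $h(0)=1$, the origin is of the same type for $(\tilde s,\tilde m)$ as for $(s,m)$. Because $h$ is nondecreasing, $\tilde s(y)\tilde m(z)\ge s(y)m(z)$ for $z\le y$. Hence $Y_t$ also satisfies Eq.~\eqref{nonexp}. Its backward operator is $\tilde\cL g=(g'/\tilde s)'/\tilde m$.

\subsection{Identity between the backward operators}

Let $g$ be a bounded function such that $\tilde\cL g$ is bounded. Put $v=g'/\tilde s$ and $w=\Lambda g$. Then
\begin{equation}
v'=\frac{m}{h^2}\,\tilde\cL g,\qquad w'=\frac{g'}{h}=shv .
\label{vw}
\end{equation}
The first relation implies $|v(x)|\le C\,[1+\int_x^1m]$ for $x\le1$. Two consequences follow. First, $Vw'=W'v$ is integrable near the origin, since $\int_0^1dz\,W'(z)\int_z^1m=h(1)-1$. Second, $W(x)v(x)\to0$ as $x\to0$. Indeed, $W(x)\to0$, and $\int_x^1dy\,m(y)W(x)\to0$ by dominated convergence, the integrand being bounded by $m(y)W(y)=h'(y)$.

Using Eq.~\eqref{vw} and integrating by parts, we obtain
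\begin{align}
\cL_0w&=\frac{(hv)'}{m}=Wv+\frac{\tilde\cL g}{h},\\
\int_0^xdz\,Vw'&=\int_0^xdz\,W'v=Wv-\int_0^xdz\,\frac{h'}{h^2}\,\tilde\cL g .
\end{align}
By Eqs.~\eqref{gen} and \eqref{Lambda}, the difference of these two lines is
\begin{equation}
\cL\Lambda g=\Lambda\tilde\cL g .
\label{inter}
\end{equation}

\subsection{Identity between the propagators}

Let $P_tf(x)$ and $\tilde P_tf(x)$ be the averages of $f(X_t)$ and $f(Y_t)$ for the initial state $x$. Take $f$ bounded and continuous on $[0,\infty)$, fix $\omega>0$, and set $g=\int_0^\infty dt\,e^{-\omega t}\tilde P_tf$. By the standard theory of one-dimensional diffusions \cite{IM,BS}, $g$ is bounded, is twice continuously differentiable on $(0,\infty)$, and solves $\omega g-\tilde\cL g=f$. At an accessible origin it is continuous, with $\omega g(0)=f(0)$ in the absorbing case and $v(0^+)=0$ in the reflecting case.

By Eq.~\eqref{inter}, the bounded function $w=\Lambda g$ solves $\omega w-\cL w=\Lambda f$. It inherits the boundary condition, because $w(0)=g(0)$, $\Lambda f(0)=f(0)$, and $w'/s=hv$. Dynkin's formula, applied up to the time when $X_t$ exceeds a large level (or comes close to the origin, if the latter is inaccessible), shows that
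\begin{equation}
e^{-\omega t}w(X_t)+\int_0^tdt'\,e^{-\omega t'}\Lambda f(X_{t'})
\end{equation}
is a local martingale. Being bounded, it is a martingale. Taking its average and letting $t\to\infty$ gives $w=\int_0^\infty dt\,e^{-\omega t}P_t\Lambda f$.

The functions $P_t\Lambda f(x)$ and $\Lambda\tilde P_tf(x)$ are right-continuous in $t$, and we have just shown that they have the same Laplace transform. Therefore
\begin{equation}
P_t\Lambda=\Lambda\tilde P_t .
\label{semi}
\end{equation}
Both sides are probability kernels, so the identity extends to all bounded measurable $f$. If $f$ is the indicator of $(y,\infty)$, then $\Lambda f=f/h(y)$, and Eq.~\eqref{semi} becomes Eq.~\eqref{main}.

Finally, suppose that there is no floor below $x_*$, so that $Z\ge x_*$. Any bounded function $\chi$ of $\min(x,x_*)$ then satisfies $\Lambda(\chi f)=\chi\,\Lambda f$. Starting from $1=\Lambda1$, we move $\Lambda$ to the left with this rule and Eq.~\eqref{semi}, and find
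\begin{equation}
P_{t_1}\chi_1P_{t_2}\chi_2\cdots P_{t_n}\chi_n1=\Lambda\tilde P_{t_1}\chi_1\tilde P_{t_2}\chi_2\cdots\tilde P_{t_n}\chi_n1 .
\end{equation}
This is the equality of joint distributions stated in Sec.~\ref{equiv}.

\section{Stationary state and first passage time in the general case}
\label{appB}

\subsection{Stationary state and moments}

Since $\nu\neq0$, there is a point $x_1$ with $W(x_1)>0$ and $V(x_1)>0$. As $W$ is nondecreasing, for $y\ge x_1$ we have
\begin{equation}
\int_y^\infty\frac{m}{h^2}=\int_y^\infty\frac{h'}{Wh^2}\le\frac1{W(y)h(y)} .
\label{tailb}
\end{equation}
Thus $\tilde m$ is integrable at infinity, and Eq.~\eqref{nonexp} for $Y_t$ forces $\int^\infty\tilde s=\infty$. Moreover, $h(y)\ge W(x_1)\int_{x_1}^ym$, so that
\begin{equation}
W(\infty)\ge V(x_1)W(x_1)\int_{x_1}^\infty dy\,s(y)\int_{x_1}^ydz\,m(z)=\infty .
\label{Winf}
\end{equation}

In the setting of Sec.~\ref{ness}, $Y_t$ is a recurrent diffusion with finite speed measure. Its distribution therefore converges to $\tilde m/M$ from any starting point \cite{IM,BS}. Dominated convergence in the average over $Z$ turns Eq.~\eqref{main} into Eq.~\eqref{Gss}. Equations~\eqref{tailb} and \eqref{Winf} give $G(y)\le1/[MW(y)]\to0$, so no probability is lost at infinity.

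In the setting of Sec.~\ref{fpt}, $Y_t$ is absorbed with probability one. Its mean occupation density at $z$, starting from $x$, is $\tilde m(z)\int_0^{\min(x,z)}\tilde s$ \cite{BS}. The usual recursion for the moments of a passage time then gives $\tilde\tau_n$ as in Eq.~\eqref{moments}, and Eq.~\eqref{surv} gives $\tau_n=\Lambda\tilde\tau_n$. For $n=1$ we use $\tau'=\tilde\tau'/h$ and $\tau(0)=0$ to obtain Eq.~\eqref{mfpt}, which is finite by Eq.~\eqref{tailb}.

\subsection{Dependence on the catastrophe rates}

Let $\nu=\sum_ir_i\nu_i$ with finite measures $\nu_i$. Then $\cL=\cL_0-\sum_ir_i\mathcal R_i$, with the bounded operators
\begin{equation}
\mathcal R_if(x)=\int\nu_i(dy)\,[f(x)-f(\min(x,y))].
\end{equation}
Consequently, $P_t$ is analytic in the rates, and $-\partial_{r_i}P_t=\int_0^tdt'\,P_{t-t'}\mathcal R_iP_{t'}$.

Consider the set of bounded, nonnegative, nondecreasing functions. Each $\mathcal R_i$ maps this set into itself, as is clear from its definition. So does $P_t$, because the dynamics is order preserving. The set contains the indicator $f$ of $(0,\infty)$, for which $P_tf=S$. By repeated differentiation, every mixed derivative of $S$ of order $n$ has the sign $(-1)^n$, that is, $S$ is completely monotone in the rates.

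With a single rate, this is the first inequality in Eq.~\eqref{cm}. If $\nu$ has infinite mass, we discard the floors above a level $\ell$, which leaves the process unchanged until it reaches $\ell$, and let $\ell\to\infty$. Complete monotonicity is preserved under pointwise limits. It is also preserved under integration over $t$, which gives the inequality for $\tau$.

For Eq.~\eqref{quench} we take $\nu_i=\delta_{x_i}$. By the multivariate Bernstein theorem \cite{Bochner}, a completely monotone function of $(r_1,\dots,r_n)$ is the Laplace transform of a positive measure. H\"older's inequality then shows that $\ln S$ is convex in the rates. Evaluating it at $r_i=r\pi_i$ gives the first inequality, and the second is the inequality between geometric and arithmetic means.

\section{Explicit solutions}
\label{appC}

\subsection{Case (I): Pure diffusion}

Here $s=1$ and $m=1/D$, so Eq.~\eqref{hdef} reduces to $Dh''=Vh$ with $h(0)=1$ and $h'(0)=0$. This gives Eq.~\eqref{hI}. Write $\xi=x-x_r$. Conjugating $-\tilde\cL$ with $h$ produces a Schr\"odinger operator with potential $r\Theta(\xi)[1-2/\cosh^2(\alpha\xi)]$. Its essential spectrum is therefore $[r,\infty)$.

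For an eigenvalue $D\kappa^2<r$, put $q=\sqrt{\alpha^2-\kappa^2}$. Above $x_r$, the solution of $\tilde\cL\varphi=-D\kappa^2\varphi$ that is square integrable with weight $\tilde m$ is
\begin{equation}
\varphi=e^{-q\xi}\,[q\cosh(\alpha\xi)+\alpha\sinh(\alpha\xi)],\qquad\varphi'=\kappa^2e^{-q\xi}\cosh(\alpha\xi).
\end{equation}
It has $\varphi'/\varphi=\kappa^2/q$ at $x_r$. For an absorbing origin we match it to $\sin(\kappa x)$ and obtain $q=\kappa\tan(\kappa x_r)$, whose lowest root is Eq.~\eqref{extI}. For a reflecting origin we match it to $\cos(\kappa x)$ and obtain, apart from $\kappa=0$, the condition $q=-\kappa\cot(\kappa x_r)$. Since $z/\sin z$ increases from $\pi/2$ to infinity on $(\pi/2,\pi)$, this condition has a root with $q>0$ exactly when $\alpha x_r>\pi/2$. Equation~\eqref{relI} follows.

\subsection{Case (II): Ecological model}

Now $s=x^{-b}e^x$ and $m=x^{b-1}e^{-x}$. By Eqs.~\eqref{hdef} and \eqref{Gss}, both $h$ and $G$ solve
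\begin{equation}
x\varphi''+(1-b+x)\varphi'=\rho x\varphi .
\end{equation}
Extracting a factor $e^{-(1+\Delta)x/2}$ turns this into Kummer's equation in the variable $\Delta x$, with parameters $a$ and $1-b$. The conditions $h(0)=1$, $(h'/m)(0^+)=0$, $G(0)=1$, and $G(\infty)=0$ select the solutions in Eq.~\eqref{hII}. An analogous reduction to a local equation is known for diffusion with uniform fragmentation \cite{Ferkinghoff}.

To prove Eq.~\eqref{SII}, let $S$ denote its right-hand side. Since $\partial_xS\propto x^{-b}e^{-x/c}$, we have
\begin{equation}
x\,\partial_x^2S=-\Big(b+\frac xc\Big)\partial_xS,\qquad
\int_0^xdz\,z\,\partial_zS=c\,[(1-b)S-x\,\partial_xS].
\end{equation}
Substitution into Eq.~\eqref{gen} gives
\begin{equation}
\cL S=-\Big(1+\frac1c-\rho c\Big)x\,\partial_xS-(1-b)\rho c\,S,
\qquad\text{while}\qquad
\partial_tS=-\frac{\dot c}{c}\,x\,\partial_xS+\frac{\dot N}{N}\,S .
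\end{equation}
The backward equation thus holds if $\dot c=1+c-\rho c^2$ and $\dot N=-(1-b)\rho cN$. These are Riccati equations of the type that appears in the Cox--Ingersoll--Ross bond price \cite{CIR}. Their solution with $c(0)=0$ and $N(0)=1$ is Eq.~\eqref{cN}.

Since $S$ is bounded and vanishes at the origin, $S(X_{t'},t-t')$ is a martingale for $t'<t$. As $t'\to t$, it tends almost surely to the indicator of survival, unless extinction at exactly the time $t$ has positive probability. This identifies $S$ with the survival probability for all but countably many $t$, and then for all $t$ by right-continuity.

\section{Derivation of the converse}
\label{appD}

\subsection{Sufficiency}

Assume (a). On $[0,L]$ the operator $\Lambda$ has the bounded inverse $\Lambda^{-1}w(x)=h(x)w(x)-\int_0^xh'w$. Both operators preserve the boundary conditions and the class of functions with Lipschitz derivative. Equation~\eqref{inter} then reads $\cL=\Lambda\tilde\cL\Lambda^{-1}$, which is (b). Property (b) implies (c), because the backward operator of a diffusion without jumps is self-adjoint with respect to its speed density.

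For the kernel \eqref{twosided}, Eq.~\eqref{local} holds with $V(x)=\nu_\downarrow((0,x))+\nu_\uparrow((x,L))$. If $f$ is an eigenfunction for two reflecting walls, $u=f'/s$ vanishes at both ends. Multiplying Eq.~\eqref{local} by $s\bar u$ and integrating gives
\begin{equation}
\lambda\int_0^Ls|u|^2=\int_0^L\left(\frac{|u'|^2}{m}+sV|u|^2\right).
\end{equation}
Hence $\lambda$ is real, unless $u\equiv0$, in which case $\lambda=0$.

\subsection{Necessity}

We prove that (c) implies (a). Steps 1 and 2 below do not use the direction of the jumps. Choose disjoint closed intervals of positive length in $(0,L)$, ordered as
\begin{equation}
K_0<I_1<K_1<I_2<K_2<I_3<K_3<I_4 .
\end{equation}
The $I_i$ will act as wells and the $K_j$ as barriers. For a reflecting origin, $K_0$ is omitted. Let $\phi_i$ be the continuous trapezoidal function that rises linearly from 0 to 1 on $K_{i-1}$, falls linearly to 0 on $K_i$, and is constant elsewhere. Thus $\phi_4=1$ to the right of $K_3$ and, for a reflecting origin, $\phi_1=1$ to the left of $K_1$. Write $k(x,\phi)=\int k(x,dy)\,\phi(y)$, denote the average over $x\in I$ by $\langle\cdot\rangle_I$, and define
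\begin{equation}
\gamma=\langle k(\cdot,\phi_1)\rangle_{I_3}-\langle k(\cdot,\phi_1)\rangle_{I_4}.
\end{equation}
We first show that, if $\gamma\ne0$, some smooth diffusion has a non-real eigenvalue.

\emph{Step 1: a four-state problem.} The eigenvalue equation is equivalent to
\begin{equation}
f'=su,\qquad u'=-m\,(\lambda f+\mathcal Jf),\qquad u(L)=0,\qquad\beta=0,
\label{sys}
\end{equation}
where $\beta=f(0)$ for an absorbing origin and $\beta=u(0)$ for a reflecting one. This system makes sense for any integrable $s$ and $m$. For $\epsilon>0$, take the degenerate pair
\begin{equation}
s_0=\sum_j\epsilon^{\,j}\,\frac{\mathbf 1_{K_j}}{|K_j|},\qquad m_0=\sum_i\epsilon^{1-i}\,\frac{\mathbf 1_{I_i}}{|I_i|}.
\end{equation}
Then $u$ is constant outside the wells and $f$ is constant outside the barriers. Hence $f=\sum_if_i\phi_i$, and $u=\epsilon^{-j}(f_{j+1}-f_j)$ on $K_j$, with $f_0=0$. Integrating the second equation in \eqref{sys} across $I_i$ gives
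\begin{equation}
\epsilon^{-1}(f_{i+1}-f_i)+(f_{i-1}-f_i)+\langle\mathcal Jf\rangle_{I_i}=-\lambda f_i .
\end{equation}
The first term is absent for $i=4$, and the second is absent for $i=1$ if the origin is reflecting. Thus the system has a nonzero solution exactly when $-\epsilon\lambda$ is an eigenvalue of $Q+\epsilon E$, where
\begin{equation}
Q=\begin{pmatrix}-1&1&0&0\\0&-1&1&0\\0&0&-1&1\\0&0&0&0\end{pmatrix}.
\end{equation}
The real matrix $E$ does not depend on $\epsilon$, and $E_{31}-E_{41}=\gamma$.

Put $\zeta=1-\epsilon\lambda$. At $\zeta=0$, the only nonzero entries of the adjugate of $\zeta-1-Q$ are the entry $(1,3)$, equal to $-1$, and the entry $(1,4)$, equal to $1$. Therefore
\begin{equation}
\det(\zeta-1-Q-\epsilon E)=\zeta^3(\zeta-1)+\epsilon\,[\gamma+O(\zeta)]+O(\epsilon^2).
\end{equation}
After the substitution $\zeta=\epsilon^{1/3}z$ and division by $\epsilon$, this polynomial converges locally uniformly to $\gamma-z^3$, which has two non-real roots. By Hurwitz's theorem, we can fix $\epsilon$ so small that the system has a non-real eigenvalue $\lambda_0$.

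\emph{Step 2: smooth coefficients.} On pairs of continuous complex functions on $[0,L]$, with the supremum norm, define
\begin{equation}
\mathcal T(\lambda)\begin{pmatrix}f\\u\end{pmatrix}(x)=
\begin{pmatrix}f(0)+\beta+\int_0^xsu\\[2pt] u(0)+u(L)-\int_0^xm\,(\lambda f+\mathcal Jf)\end{pmatrix}.
\end{equation}
The fixed points of $\mathcal T(\lambda)$ are precisely the solutions of Eq.~\eqref{sys}, and $f\not\equiv0$ for any nonzero fixed point. The operator is compact by the Arzel\`a--Ascoli theorem, so $1-\mathcal T(\lambda)$ is invertible unless $\lambda$ is an eigenvalue. It is affine in $\lambda$. Because the total jump rate is bounded, it depends continuously in operator norm on $(s,m)\in L^1\times L^1$, uniformly for bounded $\lambda$.

Take a closed disk centered at $\lambda_0$ that avoids the real axis and the other eigenvalues of the four-state problem. Approximate $(s_0,m_0)$ in $L^1$ by smooth, strictly positive pairs $(s_n,m_n)$, and call the corresponding operators $\mathcal T_0$ and $\mathcal T_n$. On the boundary of the disk, the inverses of $1-\mathcal T_n(\lambda)$ exist and are uniformly bounded for large $n$. Suppose that they existed throughout the disk for infinitely many $n$. By the maximum principle, their norms at $\lambda_0$ would be bounded by a constant $C$. A nonzero fixed point $F$ of $\mathcal T_0(\lambda_0)$ would then satisfy
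\begin{equation}
\|F\|\le C\,\|[\mathcal T_0(\lambda_0)-\mathcal T_n(\lambda_0)]F\|\longrightarrow0,
\end{equation}
which is impossible. For large $n$, the diffusion with $B=1/(m_ns_n)$ and $A=-Bs_n'/s_n$ therefore has an eigenvalue in the disk, and this eigenvalue is not real.

\emph{Step 3: identification of the kernel.} If (c) holds, then $\gamma=0$ for every choice of the intervals. By Lebesgue's differentiation theorem, $k(x,\phi_1)$ is constant for almost every $x$ to the right of the support of $\phi_1$. The trapezoids $\phi_1$ with rational corners form a countable family, and those supported to the left of $z$ determine a finite measure on $(0,z)$. For each rational $z<L$, the restriction of $k(x,\cdot)$ to $(0,z)$ is thus one and the same measure for almost every $x>z$. These measures are consistent and define $\nu$. Letting $z$ increase to $x$ gives (a).

For jumps in both directions and two reflecting walls, this argument identifies the downward part of $k$. Applying it after the reflection $x\to L-x$ identifies the upward part, which proves the necessity of Eq.~\eqref{twosided}.

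\end{document}
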